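\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{nolistsep,noitemsep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\ds}{\,\mathrm ds}

\title{A short proof of the Kelly--Postle theorem on\\ fractional coloring with local demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that, for all large $\Delta$, the vertices of degree at most $\Delta$ in a graph induce a subgraph of fractional chromatic number at most $\Delta/r(\Delta)$. Kelly and Postle proved that if $r$ tends to infinity slowly, then the graph has a fractional coloring in which every vertex of large degree $d$ receives a $(2e+o(1))^{-1}r(d)/(d\log r(d))$ fraction of the color. We prove this theorem in under a page, by sampling one independent set from each level set of the demand function and applying the union bound. The proof is nonasymptotic, works for every nondecreasing $r$, and improves $2e$ to $4$. A small modification improves the constant to $1$, which we show is best possible.
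\end{abstract}

\section{Introduction}\label{intro section}

Throughout, $G$ is a finite simple graph. We write $d(v)$ for the degree of a vertex $v$ in $G$ and $N[v]$ for its closed neighborhood, and logarithms are natural. Upper bounds on the chromatic number are usually stated in terms of the maximum degree. Lower bounds on the independence number can often take every degree into account, as in the bound $\alpha(G)\ge\sum_v 1/(d(v)+1)$ of Caro~\cite{C79} and Wei~\cite{W81}. Kelly and Postle~\cite{KP24} found a general way to pass from bounds of the first kind to bounds of the second, through fractional coloring. The purpose of this paper is to give a short proof of their theorem.

\subsection{Fractional coloring}

The following terminology comes from Dvo\v r\'ak, Sereni, and Volec~\cite{DSV14}, except that we allow any nonnegative real demands.

\begin{definition}
A \textit{demand function} for $G$ is a map $f:V(G)\to[0,\infty)$.
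\begin{itemize}
\item An \textit{$f$-coloring} gives each vertex $v$ a measurable set $\phi(v)\subseteq[0,1]$ of measure at least $f(v)$, so that the sets at the two ends of any edge are disjoint.
\item The \textit{fractional chromatic number} $\chi_f(G)$ is the least $k$ for which $G$ has an $f$-coloring with $f$ identically $1/k$. (It is $0$ if $G$ has no vertices.)
\end{itemize}
\end{definition}

An $f$-coloring exists if and only if there is a random independent set $I$ with $\Prob{v\in I}\ge f(v)$ for every $v$. Indeed, given $\phi$, take $I=\{v:x\in\phi(v)\}$ for a uniformly random $x\in[0,1]$. Conversely, given $I$, divide $[0,1]$ among its possible values according to their probabilities. Besides this equivalence, our proof uses only the greedy bound $\chi_f(H)\le\Delta(H)+1$, where $\Delta(H)$ is the maximum degree of $H$, and the next observation.

\begin{proposition}\label{sampling}
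If $H$ is a graph and $0\le p\le 1/\chi_f(H)$, then $H$ has a random independent set $J$ such that $\Prob{v\in J}=p$ for every $v\in V(H)$ and $\Prob{J\ne\varnothing}\le p\,\chi_f(H)$.
\end{proposition}
\begin{proof}
Let $k=\chi_f(H)$, and take a random independent set containing each vertex with probability at least $1/k$. Discard vertices at random to make each of these probabilities exactly $1/k$. Keep the resulting set with probability $pk$, and otherwise replace it with $\varnothing$.
\end{proof}

\subsection{Local demands}

Kelly and Postle~\cite{KP24} began the systematic study of demands that depend on the degree of a vertex. Their results on triangle-free graphs, on graphs excluding a fixed clique, and on graphs whose cliques are small compared to the degrees~\cite[Theorems~2.3, 2.5, and~2.6]{KP24} all come from one general theorem~\cite[Theorem~2.7]{KP24}, stated below as Theorem~\ref{KP theorem}.

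Two of these applications have since been improved. Martinsson and Steiner~\cite{MS25} showed that triangle-free graphs can meet the demands $(1-o(1))\log d(v)/d(v)$; see Dhawan~\cite{Dh26} and Davies~\cite{Da26} for related classes. Building on work of OpenAI~\cite{OAI26}, Davies, Dhawan, Methuku, Nguyen, and Seo~\cite{DDMNS26} obtained demands of the same order when any fixed clique is excluded. These arguments exploit the structure of neighborhoods. They do not give Theorem~\ref{KP theorem}, which assumes no such structure and for which we know of no proof other than the original one.

This paper contains the following.
\begin{itemize}
\item Section~\ref{proof section} gives a complete proof of Theorem~\ref{KP theorem}, in a stronger form.
\item Section~\ref{constant section} determines the best leading constant in that theorem.
\item Section~\ref{applications section} derives the three applications.
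\end{itemize}
The last two sections are not needed for the proof of Theorem~\ref{KP theorem}.

\section{Results and an open problem}\label{results section}

\subsection{From the maximum degree to local demands}

\begin{definition}
Let $r:\mathbb N\to[1,\infty)$, and let $\Delta_0$ be a positive integer. A graph $G$ is \textit{$(r,\Delta_0)$-bounded} if, for every integer $\Delta\ge\Delta_0$, each subgraph $H$ whose vertices have degree at most $\Delta$ in $G$ satisfies $\chi_f(H)\le\Delta/r(\Delta)$.
\end{definition}

Increasing $\Delta_0$ preserves this property. Nonintegral arguments of $r$ are rounded down.

\begin{theorem}[Kelly and Postle~\cite{KP24}]\label{KP theorem}
Let $r:\mathbb N\to(1,\infty)$ be nondecreasing, with
\begin{equation}\label{growth}
\lim_{n\to\infty}\frac{r(n\,r(n))}{r(n)\log r(n\,r(n))}=0.
\end{equation}
Given $\varepsilon>0$ and $\Delta_0$, there is $\delta>0$ such that an $(r,\Delta_0)$-bounded graph has an $f$-coloring whenever each vertex $v$, of degree $d$ say, satisfies
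\begin{equation}\label{KP demand}
f(v)\le\min\left\{\frac1{2e+\varepsilon}\cdot\frac{r(d)}{d\log r(d\,r(d))},\ \delta\right\}.
\end{equation}
\end{theorem}

For $d=0$, the minimum is read as $\delta$. We have made explicit that $\delta$ depends on $r$ and $\Delta_0$, as it does in the proof in~\cite{KP24}.\footnote{Both dependences are necessary. With $r(d)=\log(d+2)$, every complete graph is $(r,\Delta_0)$-bounded for some $\Delta_0$. With $r(d)=(1+\gamma)\max\{1,\log(d/(2n))\}$ and $\gamma>0$ small enough, the graph obtained by attaching two leaves to each vertex of $K_n$ is $(r,2)$-bounded, and~\eqref{KP demand} allows every vertex of the clique to demand $\delta$.} We prove the following stronger statement.

\begin{theorem}\label{main theorem}
Let $r:\mathbb N\to[1,\infty)$ be nondecreasing. An $(r,\Delta_0)$-bounded graph has an $f$-coloring whenever each vertex $v$, of degree $d$ say, satisfies
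\[
f(v)\le\frac1{4\Delta_0}\quad\text{if }d<\Delta_0,
\qquad\text{and}\qquad
f(v)\le\frac{r(d)}{4d\,(2+\log r(d))}\quad\text{if }d\ge\Delta_0.
\]
\end{theorem}

\subsection{Level sets}

The proof in~\cite[Section~5.2]{KP24} uses recursively defined degree thresholds to split the graph into two ``ladders,'' each ladder into ``rungs,'' and each rung into ``strata.'' Colorings of the strata are combined into colorings of the rungs, these are joined by a fractional list coloring lemma, and the two ladders are averaged. We replace this construction with one criterion. For a demand function $f$ and $s>0$, let
\[
k_f(s)=\chi_f\bigl(G[\{u:f(u)\ge s\}]\bigr).
\]

\begin{theorem}[Level Set Criterion]\label{criterion}
A graph $G$ has an $f$-coloring provided that every vertex $v$ satisfies
\begin{equation}\label{integral}
\int_0^{f(v)}\min\{k_f(s),\,d(v)+1\}\ds\le\frac14.
\end{equation}
\end{theorem}

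To interpret~\eqref{integral}, imagine giving color to all vertices at unit speed, each until its demand is met. At time $s$, the whole graph uses color at speed $k_f(s)$, while $N[v]$ uses it at speed at most $d(v)+1$. Thus the integral bounds the color used on $N[v]$ before $v$ is finished.

The ingredients have precedents. The ladders of~\cite{KP24} already rest on the observation that neighbors with very small demands can be colored first at little cost. Retiring vertices as their demands are met is a feature of Reed's greedy fractional coloring algorithm~\cite[Chapter~21]{MR02}. Our rule for resolving conflicts is the one in the random-order proof of the Caro--Wei bound~\cite{AS00}, and union bounds that lose a factor of $4$ in the same way are familiar from online contention resolution~\cite{FSZ21}.

\subsection{The leading constant}

By correlating the random choices in the proof, we obtain the following.

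\begin{theorem}\label{sharp theorem}
Let $r:\mathbb N\to[1,\infty)$ be nondecreasing, and let $0<\eta<1$. An $(r,\Delta_0)$-bounded graph has an $f$-coloring whenever each vertex $v$, of degree $d$ say, satisfies
\[
f(v)\le\frac{(1-\eta)^2\eta^2}{\Delta_0}\quad\text{if }d<\Delta_0,
\qquad\text{and}\qquad
f(v)\le\frac{(1-\eta)^2\,r(d)}{d\,(2+\log(r(d)/\eta^2))}\quad\text{if }d\ge\Delta_0.
\]
\end{theorem}

Taking $\eta$ small and then $\Delta_0$ large shows that $2e+\varepsilon$ may be replaced by $1+\varepsilon$ in Theorem~\ref{KP theorem}. No further improvement is possible, even for a fixed function such as $r(d)=\log(d+2)$. In particular, the factor $\log r$ cannot be removed.

\begin{proposition}\label{tightness}
Let $r$ be as in Theorem~\ref{KP theorem}, and suppose that for $n\ge\Delta_0$ the function $h(n)=n/r(n)$ is nondecreasing, unbounded, and at least $2$. For all $\varepsilon,\delta>0$, there is an $(r,\Delta_0)$-bounded graph with no $f$-coloring, where $f$ satisfies~\eqref{KP demand} with $1+\varepsilon$ in place of the factor $1/(2e+\varepsilon)$.
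\end{proposition}

We do not know the best constant in Theorem~\ref{criterion} itself.

\begin{problem}
Does Theorem~\ref{criterion} remain true with $1$ in place of $1/4$?
\end{problem}

This would be tight for complete graphs, and it would generalize the Caro--Wei bound.

\section{Coloring by level sets}\label{proof section}

In this section we prove Theorems~\ref{criterion}, \ref{main theorem}, and~\ref{KP theorem}, in that order.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $s_1<\dots<s_m$ be the positive values of $f$, let $s_0=0$, and put
\[
t_j=s_j-s_{j-1},\qquad V_j=\{u:f(u)\ge s_j\},\qquad k_j=\chi_f(G[V_j]).
\]
Since $k_f(s)=k_j$ on $(s_{j-1},s_j]$, condition~\eqref{integral} gives
\begin{equation}\label{sum}
\sum_{i\le j}t_i\min\{k_i,\,d(v)+1\}\le\frac14\qquad\text{for all }v\in V_j.
\end{equation}
A vertex $v$ of largest degree in $V_j$ has $d(v)+1\ge k_j$, so $t_jk_j\le1/4$. We may therefore apply Proposition~\ref{sampling} to $G[V_j]$ with $p=2t_j$, independently for each $j$, to obtain random independent sets $J_1,\dots,J_m$.

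Say that $v$ is \textit{chosen at step $j$} if $v\in J_j$ and none of $J_1,\dots,J_{j-1}$ meets $N[v]$. A vertex is chosen at most once. Adjacent vertices can be chosen neither at the same step nor at different steps, so the chosen vertices form an independent set $I$.

The set $J_i$ is nonempty with probability at most $2t_ik_i$, and it contains any given vertex with probability at most $2t_i$. Hence it meets $N[v]$ with probability at most $2t_i\min\{k_i,d(v)+1\}$. If $v\in V_j$, then by~\eqref{sum}, with probability at least $1/2$ none of $J_1,\dots,J_{j-1}$ meets $N[v]$. This event is independent of $J_j$, so
\[
\Prob{v\in I}\ge\sum_{j:\,v\in V_j}2t_j\cdot\frac12=f(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
We check~\eqref{integral} for a vertex $v$ of degree $d$. If $d<\Delta_0$, the integral is at most $(d+1)f(v)\le1/4$. Suppose $d\ge\Delta_0$, and write $L(x)=4(2+\log r(x))$. For $0<s\le f(v)$, choose $u$ of largest degree subject to $f(u)\ge s$, and let $\Delta=d(u)$. Then $\Delta\ge d$, and so
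\begin{equation}\label{level bound}
s\,k_f(s)\le f(u)\cdot\frac{\Delta}{r(\Delta)}\le\frac1{L(\Delta)}\le\frac1{L(d)}.
\end{equation}
Thus the integrand in~\eqref{integral} is at most $\min\{2d,1/(sL(d))\}$. With $a=1/(dL(d))$ we have $f(v)\le a\,r(d)$, so the integral is at most
\[
\int_0^a2d\ds+\int_a^{a\,r(d)}\frac{\mathrm ds}{sL(d)}=\frac{2+\log r(d)}{L(d)}=\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KP theorem}]
The fraction in~\eqref{growth} is at least $1/\log r(n\,r(n))$, so $r$ is unbounded. Increase $\Delta_0$ until $\log r(\Delta_0)\ge8$, and let $\delta=1/(4\Delta_0)$. For $d\ge\Delta_0$ we have $4(2+\log r(d))\le5\log r(d)\le2e\log r(d\,r(d))$, so Theorem~\ref{main theorem} applies.
\end{proof}

\section{The optimal leading constant}\label{constant section}

\subsection{Proof of Theorem~\ref{sharp theorem}}

The factor $4$ above is the price of collisions between independently sampled sets. We avoid most collisions by sampling at step $j$ only if the nearby steps produced nothing. To compensate, we divide by the probability of this event, a device we take from Alaei's ``magician'' algorithm~\cite{A14}.

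\begin{lemma}\label{sharp criterion}
Let $0<\eta<1$. A graph $G$ has a $(1-\eta)g$-coloring provided that $g$ is a demand function and every vertex $v$ satisfies
\begin{equation}\label{sharp integral}
\int_0^{g(v)}\min\{k_g(s),\,\eta^{-2}(d(v)+1)\}\ds\le1-\eta.
\end{equation}
\end{lemma}
\begin{proof}
Define $t_j$, $V_j$, and $k_j$ as in the proof of Theorem~\ref{criterion}, with $g$ in place of $f$. Let $D_j=1+\max_{v\in V_j}d(v)$, so that $k_j\le D_j$. Call an index $i<j$ \textit{near $j$} if $k_i\le\eta^{-2}D_j$, and \textit{far from $j$} otherwise. Applying~\eqref{sharp integral} to a vertex of largest degree in $V_j$ gives
\begin{equation}\label{near far}
t_jk_j+\sum_{i\text{ near }j}t_ik_i+\eta^{-2}D_j\sum_{i\text{ far from }j}t_i\le1-\eta.
\end{equation}

We construct random independent sets $J_j\subseteq V_j$ in order, so that
\begin{equation}\label{invariant}
\Prob{J_j\ne\varnothing}\le t_jk_j\qquad\text{and}\qquad\Prob{v\in J_j}=t_j\quad\text{for all }v\in V_j.
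\end{equation}
Suppose $J_1,\dots,J_{j-1}$ have been defined. Let $F_j$ be the event that $J_i=\varnothing$ for all $i$ near $j$, and let $p_j=\Prob{F_j}$. By~\eqref{near far} and the union bound, $p_j\ge\eta+t_jk_j$. Hence Proposition~\ref{sampling} applies to $G[V_j]$ with $p=t_j/p_j$. Sample the resulting set $J_j'$ independently of all previous choices. Let $J_j=J_j'$ if $F_j$ occurs, and let $J_j=\varnothing$ otherwise. Then~\eqref{invariant} holds.

Form the independent set $I$ of chosen vertices as before, and let $v\in V_j$. By~\eqref{near far} and~\eqref{invariant}, the probability that $J_i$ meets $N[v]$ for some $i$ far from $j$ is at most $D_j\sum_{i\text{ far from }j}t_i\le\eta^2$. If this does not happen, $F_j$ occurs, and $v\in J_j'$, then $v$ is chosen at step $j$. Since $p_j\ge\eta$, we conclude that
\[
\Prob{v\in I}\ge\sum_{j:\,v\in V_j}\frac{t_j}{p_j}\,(p_j-\eta^2)\ge(1-\eta)g(v).\qedhere
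\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp theorem}]
Let $g=f/(1-\eta)$. By Lemma~\ref{sharp criterion}, it suffices to check~\eqref{sharp integral} for a vertex $v$ of degree $d$. If $d<\Delta_0$, the integral is at most $\eta^{-2}\Delta_0\,g(v)\le1-\eta$. Otherwise~\eqref{level bound} holds with $g$ in place of $f$ and with $L(x)=(2+\log(r(x)/\eta^2))/(1-\eta)$. For $a=\eta^2/(dL(d))$ we have $g(v)\le a\,r(d)/\eta^2$, so the integral is at most
\[
\int_0^a\frac{2d}{\eta^2}\ds+\int_a^{a\,r(d)/\eta^2}\frac{\mathrm ds}{sL(d)}=\frac{2+\log(r(d)/\eta^2)}{L(d)}=1-\eta.\qedhere
\]
\end{proof}

\subsection{A clique with leaves}

\begin{proof}[Proof of Proposition~\ref{tightness}]
By~\eqref{growth}, the function $r$ tends to infinity, and for large $n$ we have $r(n)\le r(n\,r(n))\le r(n)\log r(n\,r(n))$. Taking logarithms gives $\log r(n\,r(n))\sim\log r(n)$. Let $n$ be large, and put $N=\lfloor n\,r(n)\rfloor$ and $\Lambda=\log r(N\,r(N))$. Then $\Lambda\sim\log r(N)\sim\log r(n)$, and hence
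\begin{equation}\label{ratio}
\log\frac{h(N)}{h(n)}=\log\frac Nn+\log r(n)-\log r(N)\sim\Lambda.
\end{equation}

Let $X$ be the set of integers $i$ with $h(n)<i\le h(N)$, and note that $|X|\le h(N)\le n$. For $i\in X$, let $d_i$ be the least integer $d\ge n$ with $h(d)\ge i$. Then $n<d_i\le N$. Since $r$ is nondecreasing and exceeds $1$, we also have $h(d_i)\le h(d_i-1)+1<i+1$. Obtain $G$ from a clique $\{v_i:i\in X\}$ by attaching leaves until each $v_i$ has degree $d_i$.

Let $\Delta\ge\Delta_0$. If $d_i\le\Delta$, then $i\le h(d_i)\le h(\Delta)$, so at most $h(\Delta)$ vertices of the clique have degree at most $\Delta$. Together with all the leaves, they induce a graph of chromatic number at most $\max\{2,h(\Delta)\}=h(\Delta)$. Thus $G$ is $(r,\Delta_0)$-bounded.

Give the leaves demand $0$, and let
\[
f(v_i)=\frac{1+\varepsilon}{(i+1)\Lambda}\le(1+\varepsilon)\frac{r(d_i)}{d_i\log r(d_i\,r(d_i))}.
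\]
These demands are at most $\delta$ when $n$ is large. By~\eqref{ratio}, their sum tends to $1+\varepsilon$ as $n\to\infty$. The vertices of a clique need disjoint subsets of $[0,1]$, so for large $n$ there is no $f$-coloring.
\end{proof}

\section{Applications to graphs with small cliques}\label{applications section}

We finish by deriving the applications in~\cite{KP24}, from the same coloring theorems that are used there.

\begin{theorem}[Molloy~\cite{M19}]\label{molloy}
Fix $\varepsilon>0$ and $q\ge4$, let $\Delta$ be sufficiently large, and let $H$ have maximum degree at most $\Delta$. If $H$ is triangle-free, then $\chi(H)\le(1+\varepsilon)\Delta/\log\Delta$. If $H$ is $K_q$-free, then $\chi(H)\le200q\,\Delta\log\log\Delta/\log\Delta$.
\end{theorem}

\begin{corollary}
For all $\varepsilon>0$ and $q\ge4$, there are $\Delta_0$ and $\delta>0$ with the following property. Let $f$ be a demand function for $G$ with $f(v)\le\delta$ whenever $d(v)<\Delta_0$. Then $G$ has an $f$-coloring in each of these cases:
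\begin{enumerate}[(a)]
\item $G$ is triangle-free, and $f(v)\le\log d/((1+\varepsilon)\,d\log\log d)$ whenever $d=d(v)\ge\Delta_0$;
\item $G$ is $K_q$-free, and $f(v)\le\log d/(800q\,d\,(\log\log d)^2)$ whenever $d=d(v)\ge\Delta_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For large $d$, let $r(d)=\log d/(1+\varepsilon/2)$ in case (a) and $r(d)=\log d/(200q\log\log d)$ in case (b). For the remaining $d$, let $r(d)=1$. Then $r$ is nondecreasing, and by Theorem~\ref{molloy}, $G$ is $(r,\Delta_0)$-bounded once $\Delta_0$ is large in terms of $\varepsilon$ and $q$. In case (a) we have $\log r(d)\sim\log\log d$, and we apply Theorem~\ref{sharp theorem} with $\eta$ small. In case (b) we have $2+\log r(d)\le\log\log d$ for large $d$, and we apply Theorem~\ref{main theorem}.
\end{proof}

In case (a), Theorem~\ref{main theorem} alone gives $4+\varepsilon$ in place of $1+\varepsilon$, which already improves the constant $2e$ of~\cite{KP24}. For the last application, let $\omega(v)$ be the size of a largest clique containing $v$.

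\begin{theorem}[Bonamy, Kelly, Nelson, and Postle~\cite{BKNP22}]\label{BKNP}
There is a positive integer $\Delta_1$ such that, for $\Delta\ge\Delta_1$ and $\omega\ge2$, every graph $H$ with maximum degree at most $\Delta$ and clique number at most $\omega$ has $\chi(H)\le72\Delta\sqrt{\log\omega/\log\Delta}$.
\end{theorem}

\begin{corollary}
Let $c\ge e^6$, and let $G$ have minimum degree at least $\Delta_1$. Suppose that $\omega(v)\le d(v)^{1/(432c\log c)^2}$ for all $v$. Then $G$ has an $f$-coloring with $f(v)=c/d(v)$.
\end{corollary}
\begin{proof}
Let $r$ be the constant $\rho=6c\log c$, and let $\Delta_0$ be the minimum degree of $G$. For $\Delta\ge\Delta_0$, the number $\omega=\Delta^{1/(72\rho)^2}$ is at least $\omega(v)$ for every vertex $v$ of degree at most $\Delta$, and in particular $\omega\ge2$. By Theorem~\ref{BKNP}, $G$ is $(r,\Delta_0)$-bounded. Since $\log c\ge6$, we have
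\[
2+\log(16\rho)=2+\log96+\log c+\log\log c\le3\log c.
\]
Theorem~\ref{sharp theorem} with $\eta=1/4$ therefore allows each vertex $v$ to demand $\frac9{16}\cdot\frac{\rho}{3d(v)\log c}>\frac c{d(v)}$.
\end{proof}

The condition on the minimum degree is not displayed in~\cite[Theorem~2.6]{KP24}, but it is implicit in the use of Theorem~\ref{BKNP} there. For graphs without isolated vertices, it follows from the condition on $\omega(v)$ as soon as $2^{(432c\log c)^2}\ge\Delta_1$.

\end{document}
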